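\documentclass{amsart}
\usepackage{amssymb}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cD}{\mathcal D}\newcommand{\cL}{\mathcal L}
\newcommand{\cX}{\mathcal X}\newcommand{\cY}{\mathcal Y}
\newcommand{\fM}{\mathfrak M}\newcommand{\fN}{\mathfrak N}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\ord}{\operatorname{ord}}

\title[Deformation finiteness for Klein actions]
{Deformation Finiteness for Klein Actions on Symplectic Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In a deformation class of compact hyperk\"ahler manifolds, all faithful actions of finite groups by holomorphic and anti-holomorphic maps form finitely many equivariant deformation classes. The same holds for singular primitive symplectic varieties with $b_2\ge5$ and, group by group, for all compact K\"ahler manifolds with a holomorphic symplectic form.
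\end{abstract}

\maketitle

\section{Introduction}

A \emph{primitive symplectic variety} is a normal compact K\"ahler variety $X$ such that $H^1(X;\mathcal O_X)=0$ and $H^0(X_{\rm reg};\Omega^2)$ is spanned by a symplectic form $\omega_X$ which extends holomorphically to a resolution. Compact hyperk\"ahler manifolds, that is, irreducible holomorphic symplectic manifolds, are the smooth examples. Singular ones arise as their birational contractions, as their quotients by finite symplectic groups, and as moduli spaces of sheaves on $K3$-surfaces (see \cite{BL}). All deformations in this paper have K\"ahler fibers and are \emph{locally trivial}: near each of its points, the total space is a product over the base. For manifolds the latter condition is automatic.

A \emph{Klein action} of a finite group $G$ is an action by holomorphic and anti-holomorphic automorphisms. A real structure is the case of a single anti-holomorphic involution. An \emph{equivariant deformation} is a deformation $\cX\to B$ over a complex manifold, together with compatible Klein actions of $G$ on $\cX$ and $B$. The fibers over one connected component of the fixed point set $B^G$ are declared equivalent. These equivalences and the equivariant isomorphisms generate the relation of \emph{equivariant deformation equivalence}.

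We prove two theorems.

\begin{theorem}\label{main}
Let $\cD$ be a deformation class of compact hyperk\"ahler manifolds, or of primitive symplectic varieties with $b_2\ge5$. Then the faithful Klein actions of all finite groups on the members of $\cD$ form finitely many equivariant deformation classes.
\end{theorem}

\begin{theorem}\label{reducible}
Let $\cD$ be a deformation class of compact K\"ahler manifolds with vanishing real first Chern class. Assume that the Calabi--Yau factors of dimension $\ge3$ in their Beauville--Bogomolov decomposition, if there are any, have $b_2=1$. Then the Klein actions of any given finite group on the members of $\cD$ form finitely many equivariant deformation classes.
\end{theorem}

Theorem~\ref{reducible} covers all compact K\"ahler manifolds with a holomorphic symplectic form, as well as their \'etale quotients. Here the group has to be fixed, since tori have translations of all orders.

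For real structures on compact hyperk\"ahler manifolds, Theorem~\ref{main} is due to Degtyarev, Itenberg, and Kharlamov \cite{DIK2}, who also state it for holomorphic involutions. They had earlier treated all Klein actions on $K3$-surfaces \cite{DIK1}. For the known deformation types there are classifications of particular holomorphic actions, see \cite{J,BC}. Cattaneo and Fu \cite{CF} proved that \emph{one given} hyperk\"ahler manifold has finitely many faithful finite Klein actions up to conjugation. This does not control a deformation class, since the manifolds with symmetries lie on countably many special loci. I know of no earlier deformation finiteness theorem for arbitrary groups in dimension greater than two, or for real structures on singular symplectic varieties in those dimensions.

Following Huybrechts \cite{H2} and \cite{DIK2}, we deform an action until it has an invariant polarization of bounded degree. In \cite{DIK2} this is done with twistor families, using the fact that a generic real manifold has the largest possible K\"ahler cone. That fact fails for other groups. We replace it by a bound on the walls of the ample cone, known for $b_2\ge5$ in the smooth case \cite{AV2} and in the $\Q$-factorial terminal case \cite{LMP}. Section~\ref{walls} gives a different proof, which covers every class in Theorem~\ref{main}. On singular varieties we do not use twistor families; the rotations we need are constructed in Section~\ref{rotations} from the Torelli theorem of Bakker and Lehn \cite{BL}.

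For manifolds, \cite{H2} allows one to fix only the diffeomorphism type in Theorem~\ref{main}. If $b_2\ge5$, the preprints \cite{EFGMS} and \cite{O} together allow one to fix only the dimension; they are not used below. Two cases are not settled here: singular varieties with $b_2\le4$, and Calabi--Yau factors with $b_2>1$.

\section{Period spaces}\label{periods}

Fix a class $\cD$ as in Theorem~\ref{main}, of dimension $2n$. The word \emph{bounded} means bounded in terms of $\cD$. Locally trivial families are topologically locally trivial \cite{AV3}. The group $H^2(X;\Z)/\text{torsion}$, $X\in\cD$, carries the Beauville--Bogomolov form, and is isometric to a fixed integral lattice $(\Lambda,q)$ of signature $(3,b-3)$, where $b=b_2(X)$. One has the Fujiki relation $x^{2n}=c\,q(x)^n$ with a constant $c>0$. We write $(x,y)$ for the bilinear form and $d$ for the absolute value of its determinant. A \emph{marking} of $X$ is an isometry with $\Lambda$; it is suppressed in the notation.

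The period domain
\[
\Per=\{[\omega]\in\PP(\Lambda_\C)\mid q(\omega)=0,\ (\omega,\bar\omega)>0\}
\]
is identified with the space of oriented positive planes $P\subset\Lambda_\R$. For a sublattice $L$, let $\Per_L$ be the set of such planes in $L_\R$. If $X$ has period $P$, then $\NS(X)=P^\perp\cap\Lambda$. By means of $q$, the class of a curve is regarded as an element of $\NS(X)_\Q$.

The next two theorems hold for all primitive symplectic varieties.

\begin{theorem}[see \cite{BL} and {\cite[\S6]{BGL}}]\label{local}
A primitive symplectic variety $X$ has no holomorphic vector fields. It has a universal deformation, which is also universal for the nearby fibers. These fibers are primitive symplectic, and the period map identifies the base with an open subset of the period domain. Every K\"ahler class on $X$ is represented by a member of a continuous family of K\"ahler forms on the nearby fibers. The variety $X$ is projective if and only if $\NS(X)$ contains a vector of positive square. \qed
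\end{theorem}

By convexity, it follows that being K\"ahler is an open condition on a $(1,1)$-class in a family.

\begin{theorem}[see {\cite[Proposition 5.22]{BL}, \cite[\S2]{LMP}}]\label{contraction}
Let $X\to Z$ be a birational morphism of projective primitive symplectic varieties, and let $R\subset\NS(X)_\Q$ be spanned by the contracted curves. Then $R$ is negative definite and $H^2(Z;\Q)=R^\perp$. Over the locus of periods orthogonal to $R$, the morphism extends to a morphism from the universal deformation of $X$ to the universal deformation of $Z$. \qed
\end{theorem}

Let a finite group $G$ have a Klein action on a marked variety $X\in\cD$. Put $\varepsilon(g)=1$ if $g$ is holomorphic and $\varepsilon(g)=-1$ otherwise. Set
\[
H=\ker\varepsilon,\qquad \rho(g)=\varepsilon(g)(g^{-1})^*\in O(\Lambda),\qquad
L=\Lambda^{\rho(H)},\qquad M=\Lambda^{\rho(G)}.
\]
The group $\rho(G)$ preserves the K\"ahler cone. By averaging, $M_\R$ contains a K\"ahler class, and $M$ contains an ample class if $X$ is projective. An element $g$ acts on $\Per$ by $\rho(g)$, followed by complex conjugation if $g\notin H$. By universality, the action on $X$ extends to the universal deformation. This gives the following statement.

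\begin{corollary}\label{equivariant}
Every $G$-fixed period close to that of $X$ is realized by a small equivariant deformation of $X$. \qed
\end{corollary}

There are three types of actions.
\begin{enumerate}
\item[(I)] $H$ does not fix $\omega_X$. Then $M\subset\NS(X)$, the lattice $M$ has one positive square, and $X$ is projective.
\item[(II)] $H$ fixes $\omega_X$ and $G\ne H$. Scale $\omega_X$ so that $g^*\omega_X=\bar\omega_X$ for $g\notin H$. Then $M$ has two positive squares, and $L_+=M^\perp\cap L$ has one. The $G$-fixed points of $\Per_L$ are the periods $[\omega_++i\omega_-]$ with $\omega_+\in L_+\otimes\R$, $\omega_-\in M_\R$, and $q(\omega_\pm)=1$. The period of $X$ is one of them.
\item[(III)] $G=H$ fixes $\omega_X$. Then $M=L$ has three positive squares, $G$ fixes $\Per_L$ pointwise, and $\Per_L$ contains the period of $X$.
\end{enumerate}

Finiteness will come from Koll\'ar's effective base point free theorem.

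\begin{theorem}[see \cite{Ko}]\label{Kollar}
Let $\cL$ be a nef and big line bundle on a projective variety with canonical singularities and trivial canonical bundle. For some $m>0$ depending only on the dimension, $\cL^m$ is the pull-back of a very ample bundle under a birational morphism onto a normal variety. \qed
\end{theorem}

\begin{lemma}\label{strata}
In a flat projective family over a base of finite type, the points with primitive symplectic fiber form a finite union of smooth locally closed subvarieties, over each of which the family is locally trivial. Hence the polarized primitive symplectic varieties of given dimension and bounded degree are fibers of finitely many locally trivial algebraic families.
\end{lemma}

\begin{proof}
By Noetherian induction, assume that the base $S$ is irreducible and that the points in question are dense; we are free to shrink $S$. After shrinking, $S$ is smooth, there is a simultaneous resolution, and all fibers are primitive symplectic.

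A $\Q$-factorial terminalization \cite{BCHM} of the geometric generic fiber spreads out, after an \'etale base change, to a family of terminalizations $Y_s\to X_s$. The variety $Y_s$ is $\Q$-factorial if and only if $H^2(Y_s;\Q)$ and the exceptional divisors span the second cohomology of a resolution \cite[12.1.6]{KM}. This holds for very general $s$, hence, after shrinking, for all $s$. Flat deformations of projective $\Q$-factorial terminal symplectic varieties are locally trivial \cite{N}. The orthogonal complements of $H^2(X_s;\Q)$ in $H^2(Y_s;\Q)$ form a local system of type $(1,1)$. So the family $X_s$ is locally trivial by Theorem~\ref{contraction}.

For the last assertion, use Theorem~\ref{Kollar} and apply the first one to finitely many Hilbert schemes.
\end{proof}

\begin{corollary}\label{bounded}
For each $D$, the faithful Klein actions on members of $\cD$ for which $M$ contains an ample class $l$ with $q(l)\le D$ form finitely many equivariant deformation classes.
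\end{corollary}

\begin{proof}
Take a line bundle of class $l$ and raise it to the order of the torsion of $H^2(X;\Z)$. Since $H^1(X;\mathcal O_X)=0$, the resulting bundle $\cL$ satisfies $g^*\cL\cong\cL$ for $g\in H$ and $g^*\cL\cong\bar\cL$ for $g\notin H$. By Theorem~\ref{Kollar}, a bounded power of $\cL$ embeds $X$ equivariantly in a space $\PP^r$ with a Klein action, and both $r$ and the degree of $X$ are bounded.

Thus $X$ is a point of one of finitely many Hilbert schemes. Its stabilizer in $PGL_{r+1}(\C)$ is finite by Theorem~\ref{local}. The stabilizers are the fibers of a morphism of finite type, so the finite ones have bounded order. Hence $|G|$ is bounded. A finite group has finitely many Klein actions on $\PP^r$ up to projective equivalence: they form a real algebraic set, and they are locally rigid.

Fix one such action. Apply Lemma~\ref{strata} to the $H$-fixed locus of the Hilbert scheme, and refine the strata so that $G$ permutes them. The $G$-fixed part of each stratum is semialgebraic, so it has finitely many components. The fibers over one component are equivariantly deformation equivalent.
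\end{proof}

\section{Walls}\label{walls}

We start with two lemmas on lattices. For $r=3$, the first is the density theorem of Anan$'$in and Verbitsky \cite{AnV}.

\begin{lemma}\label{density}
Let $K$ be a lattice of signature $(r,k)$ with $r\ge2$, $k\ge1$, and let $l_0\in K$, $q(l_0)>0$. Every positive $(r-1)$-dimensional subspace $P\subset K_\R$ is a limit of subspaces $P'$ such that $P'^\perp\cap K_\Q=\Q l$ for some $l\in K$ with $q(l)=q(l_0)$.
\end{lemma}

\begin{proof}
The orbit $O(K)l_0$ is infinite and discrete, so its image in $\PP(K_\R)$ accumulates at an isotropic line. The lattice $O(K)\cap SO^0(r,k)$ acts minimally on the quadric of isotropic lines \cite[Lemma 8.5]{Mos}. Hence every isotropic line is an accumulation point. Choose an isotropic $\xi\in P^\perp$, vectors $l_i\in O(K)l_0$ with $[l_i]\to[\xi]$, and $w$ with $(w,\xi)\ne0$. The projections of $P$ to $l_i^\perp$ along $w$ converge to $P$. It remains to perturb them to very general subspaces of $l_i^\perp$.
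\end{proof}

\begin{lemma}\label{small}
Let $z\in\Lambda$ and $q(z)=-N<0$.
\begin{enumerate}
\item If $b\ge5$, there is $l\in\Lambda$ with $(l,z)=0$ and $0<q(l)\le(2d)^4$.
\item If $b=4$, there is $l\in\Lambda$ with $q(l)>0$ and $q(l)+(l,z)^2/N$ bounded.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The lattice $K=z^\perp\cap\Lambda$ is indefinite of rank $\ge4$. So it represents every positive integer which it represents over all $\Z_p$ \cite[Chapter 9, Theorem 1.5]{C}. If $p\nmid2d$, the form on $K/pK$ has rank at least $b-2\ge3$. Then $K\otimes\Z_p$ contains a hyperbolic plane and represents everything.

Let $p\mid2d$. Any power of $p$ dividing all products $(x,y)$ with $x,y\in K$ divides $d$, as one sees by extending a basis of $K$ to one of $\Lambda$. So there is $x_p\in K$ with $\ord_pq(x_p)\le e_p$, where $e_p=\ord_p(2d)$. Choose $0<m\le(2d)^4$ with $m\equiv q(x_p)\bmod p^{4e_p}$ for all $p\mid2d$. Then $m/q(x_p)$ is the square of a $p$-adic unit, and $K$ represents $m$.

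(2) The Euclidean form $|x|^2=q(x)+2(x,z)^2/N$ has determinant $d$, and $|(x,y)|\le|x||y|$. By Minkowski's theorem, there are independent $v_1,\dots,v_4\in\Lambda$ with $|v_1|\le\dots\le|v_4|$ and $\prod|v_i|$ bounded. There are no isotropic planes, so $|v_2|\ge1$. Some product $(v_1,v_i)$ is nonzero, so $|v_1||v_4|\ge1$. Hence $|v_3|$ is bounded, and there are finitely many possible Gram matrices of $v_1,v_2,v_3$. The span of these three vectors has a positive square, so a bounded integral combination of them can be taken for $l$.
\end{proof}

Let $X\in\cD$ be projective. Its \emph{positive cone} is the component of $\{q>0\}$ in $\NS(X)_\R$ which contains the ample cone. It consists of big classes. Indeed, by Theorem~\ref{local}, a rational class in it is ample on the nearby varieties of Picard rank one in its Hodge locus, and semicontinuity applies. By the cone and contraction theorems, the nef cone is therefore locally rational polyhedral inside the positive cone, and each facet meeting the positive cone defines a birational contraction of relative Picard rank one. A primitive vector $z\in\NS(X)$ orthogonal to such a facet is called \emph{extremal}. It has $q(z)<0$.

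We need three more known results.

\begin{theorem}[see {\cite[\S\S5--6]{Ma}, \cite{LMP}, \cite[\S6]{BL}}]\label{MMP}
Let $Y$ be a projective $\Q$-factorial terminal primitive symplectic variety. The reflections in prime divisors of negative square are integral monodromy operators. An integral class in the positive cone which pairs nonnegatively with all prime divisors becomes nef on a projective $\Q$-factorial terminal variety $Y'$ isomorphic to $Y$ in codimension one. The induced map $H^2(Y)\to H^2(Y')$ is a parallel transport in a deformation. \qed
\end{theorem}

Any integral class $l$ in the positive cone can be brought to this position by reflecting it repeatedly in prime divisors $E$ with $(l,E)<0$. Each step subtracts a positive multiple of $E$, and so decreases the product of $l$ with an ample class.

\begin{theorem}[see \cite{AV1,Mon}]\label{MBM}
If the parallel transport of an extremal class to another hyperk\"ahler manifold has type $(1,1)$, then it is not orthogonal to any K\"ahler class. \qed
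\end{theorem}

\begin{theorem}[see {\cite[Theorem 1.8]{Bi}}]\label{Birkar}
Let $Z$ be a projective variety with canonical singularities, and let $A$ be a very ample divisor on it. There is $\delta>0$, depending only on the dimension and the degree of $(Z,A)$, such that $(Z,\delta\Theta)$ is klt for every effective $\Theta\sim_\Q A$. \qed
\end{theorem}

\begin{proposition}\label{wallbound}
There is $N_0$ such that $q(z)\ge-N_0$ for all extremal classes $z$ on all projective members of $\cD$.
\end{proposition}

\begin{proof}
Let $z$ be extremal on $X$, and put $N=-q(z)$. Note that $b\ge4$, and that the ideal $(z,\Lambda)\subset\Z$ is generated by a divisor $e$ of $d$.

\emph{The case $b\ge5$.} Let $X\to Z$ be the contraction defined by $z$. By Theorem~\ref{contraction} and Lemmas~\ref{small} and~\ref{density}, it has a small deformation $\pi\colon X'\to Z'$ such that $\NS(X')_\Q$ is spanned by $z$ and a vector $l\in z^\perp\cap\Lambda$ with $0<q(l)\le(2d)^4$. Both varieties are projective, and $Z'$ has Picard rank one. So, up to sign, $l$ is the pull-back of an ample rational class. By Theorem~\ref{Kollar}, $Z'$ has a polarization of bounded degree. By Lemma~\ref{strata}, its cohomology ring belongs to a finite list.

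By the Fujiki relation, this ring determines, up to sign, the restriction of $q$ to the finite index sublattice $\pi^*H^2(Z';\Z)\subset z^\perp\cap\Lambda$. Hence the number $|\det(z^\perp\cap\Lambda)|=dN/e^2\ge N/d$ is bounded.

\emph{The case $b=4$.} Here the members of $\cD$ are smooth. Take $l$ from Lemma~\ref{small}, and let $p=l+(l,z)z/N$ be its projection to $z^\perp$. The number $q(p)=(l,p)$ is bounded and is at least $1$.

By the surjectivity of the period map \cite{H1}, we can deform $X$ so that $\NS(X)_\Q$ is spanned by $l$ and $z$. Changing the sign of $l$ if necessary, and applying Theorem~\ref{MMP} to a multiple of $p$, we can assume in addition that $p$ is nef. By Theorem~\ref{MBM}, $p$ is not ample. So $p$ is orthogonal to an extremal ray of curves, which is proportional to $z$.

Now keep $X$, $p$, $z$, and reflect $l$ alone until it pairs nonnegatively with all prime divisors. This does not increase $(l,p)$. Theorems~\ref{MMP} and~\ref{Kollar} give a birational contraction $X\dashrightarrow Z$ and a bounded integer $m$ such that $ml$ corresponds to a very ample divisor of bounded degree on $Z$. We can take $m>4(l,p)$, so that $ml-2p$ lies in the positive cone.

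Choose $t\in\Q$ with $\frac12\le t\sqrt N<1$. There are effective $\Q$-divisors $\Delta_\pm$ and $\Delta_0$ of classes $p\pm tz$ and $ml-2p$. Let $\Theta$ be the image of $\Delta_++\Delta_-+\Delta_0$ in $Z$. By Theorem~\ref{Birkar}, $(Z,\delta\Theta)$ is klt for some $\delta>0$ depending only on $\cD$. On a common resolution $\alpha\colon W\to X$, $\beta\colon W\to Z$, the negativity lemma gives
\[
\alpha^*(\Delta_++\Delta_-)\le\beta^*\Theta,
\]
because $\Delta_++\Delta_-$ is nef. Since $K_X$ and $K_Z$ are trivial, the pairs $(X,\delta\Delta_\pm)$ are klt.

One of the divisors $\Delta_\pm$ is negative on the extremal ray. By the bound on the length of extremal rays \cite{Ka}, the ray contains a curve $C$ with $\delta t\,|z\cdot C|\le4n$. The integral functional $x\mapsto x\cdot C$ is a nonzero multiple of $x\mapsto(x,z)$, so $|z\cdot C|\ge N/d$. Thus $\sqrt N\le8nd/\delta$.
\end{proof}

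The next statement is obtained by the argument of Markman and Yoshioka \cite{MY}.

\begin{corollary}\label{chambers}
Let $K$ be a lattice with one positive square. There is a number $D$ with the following property. If $X\in\cD$ and a sublattice of $\NS(X)$ isometric to $K$ contains an ample class, then it contains an ample class of square at most $D$.
\end{corollary}

\begin{proof}
By reduction theory \cite[Chapter II]{AMRT}, there is a rational polyhedral cone $\Pi$, lying in the closure of one half of $\{q>0\}\subset K_\R$, whose translates by $O(K)$ cover $\{q>0\}$. Consider the hyperplanes $v^\perp$, where $v$ lies in the dual lattice $K^*$ and $-N_0\le q(v)<0$.

If $v^\perp$ meets the interior of $\Pi$, then the integers $s=(v,x)$ and $t=-(v,y)$ are positive for some two integral generators $x,y$ of $\Pi$. Projecting $v$ to the plane spanned by $x$ and $y$, we get
\[
\frac{q(y)s^2+2(x,y)st+q(x)t^2}{(x,y)^2-q(x)q(y)}\le N_0 .
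\]
So $s$ and $t$ take finitely many values. The orthogonal complement of the plane is negative definite, so there are finitely many such $v$. The hyperplanes thus cut the interior of $\Pi$ into finitely many open pieces. Pick a vector of $K$ in each piece, and let $D$ be the largest of their squares.

Now let $K\subset\NS(X)$ contain an ample class. The projection $v\in K^*$ of an extremal class is nonzero and has $q(v)\ge-N_0$, since $K^\perp\cap\NS(X)$ is negative definite. If $q(v)\ge0$, then $v^\perp$ misses the positive cone of $K$. Hence a translate of a piece which meets the ample cone is contained in it, and some translate does meet it.
\end{proof}

\section{Rotations}\label{rotations}

In this section $b\ge5$. Fix a connected component $\fM$ of the space of isomorphism classes of marked members of $\cD$, and let $\Gamma\subset O(\Lambda)$ be its stabilizer. Every member of $\cD$ has a marking in $\fM$. For $Y\in\fM$ and a K\"ahler class $\kappa$, the triple $(\operatorname{Re}\omega_Y,\operatorname{Im}\omega_Y,\kappa)$ orients the maximal positive subspaces of $\Lambda_\R$. By continuity, this orientation does not depend on $Y$ and $\kappa$.

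\begin{theorem}[see {\cite[Theorem 1.1]{BL}}]\label{Torelli}
The group $\Gamma$ has finite index in $O(\Lambda)$. The period map $\fM\to\Per$ is bijective over very general points, and varieties in the same fiber are bimeromorphic. Its image contains all periods of non-maximal Picard rank. In the $\Q$-factorial terminal case it is surjective. \qed
\end{theorem}

The fibers of a proper bimeromorphic morphism onto a normal space are connected by chains of curves. Hence a bimeromorphic map between normal compact varieties without curves is an isomorphism.

\begin{lemma}\label{onto}
The period map $\fM\to\Per$ is always surjective.
\end{lemma}

\begin{proof}
Let $P$ have maximal Picard rank. Take a projective $X\in\fM$ and a $\Q$-factorial terminalization $Y\to X$, and write $H^2(Y;\Q)=\Lambda_\Q\oplus R$. The marked component $\fM_Y$ of $Y$ contains a variety $Y'$ with period $P$, and $Y'$ is projective.

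Let $N_0$ be given by Proposition~\ref{wallbound} for the class of $Y$. The hyperplanes $z^\perp$ with $z\in\NS(Y')$, $-N_0\le q(z)<0$, are locally finite in the positive cone. So this cone contains a vector $l\in P^\perp\cap\Lambda$ which is orthogonal to such a $z$ only if $z\in R$. By Theorem~\ref{MMP}, we can choose $Y'$ so that $l$ is nef. Then $l$ defines a birational morphism $Y'\to Z$ whose contracted curves lie in $R$. By Theorem~\ref{contraction}, it deforms to morphisms $Y'_t\to Z_t$ for all $t\in\Per$ near $P$.

Take $t$ outside a set of measure zero, and let $X_t\in\fM$ have period $t$. Then $t^\perp\cap\Lambda=0$, so $X_t$ has no curves. The variety $Z_t$ has a K\"ahler class in $\Lambda_\R$, close to $l$, and $\NS(Z_t)\subset R$. So $Z_t$ has no curves either.

A finite index subgroup of $\Gamma$, extended by the identity on $R$, preserves $\fM_Y$. By Moore's ergodicity theorem \cite{Moo}, we may assume that this subgroup moves $t$ arbitrarily close to the period of $X$. Theorem~\ref{contraction} then shows that $X_t$ is bimeromorphic to a member of $\fM_Y$ with period $t$, hence to $Z_t$. Therefore $Z_t\cong X_t$.

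Since $t$ is very general, this isomorphism acts on the Hodge structure $\Lambda_\Q$ as a scalar. Transporting the marking of $X_t$ to $Z$, we obtain a point of $\fM$ with period $P$.
\end{proof}

The next lemma is a version of the separation theorems of Matsusaka--Mumford and Burns--Rapoport. For the case $Y=Y'$, compare \cite{DO}.

\begin{lemma}\label{separation}
Let $Y,Y'\in\fM$ have the same period, and let $\cY,\cY'$ be their universal deformations over a sufficiently small ball $B\subset\Per$. Let $I\to B$ be the space of marked isomorphisms $Y_t\to Y'_t$.
\begin{enumerate}
\item The image of $I$ is the complement of a proper closed analytic subset of $B$.
\item If $Y$ has no curves, or if $Y$ and $Y'$ have a common K\"ahler class, then $I\to B$ is a trivial covering. In particular, $Y=Y'$ in $\fM$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Theorem~\ref{local}, the map $I\to B$ is a local biholomorphism. By Theorem~\ref{Torelli}, its image is dense. Choose continuous families of K\"ahler forms, of classes $\kappa_t$ and $\kappa'_t$. The graph of a marked isomorphism has volume $(\kappa_t+\kappa'_t)^{2n}$. By the compactness theorem for cycles of bounded volume (see \cite{F}), the graphs lie in a finite union $\bar I$ of components of the relative cycle space of $\cY\times_B\cY'$, and $\bar I$ is proper over $B$. The subset $I\subset\bar I$ consists of the cycles which are finite over both factors, so it is Zariski open. Hence the image of $I$ is open and constructible, which proves (1).

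Off a proper analytic subset of $B$, the map $I\to B$ is a covering of some finite degree $e$. Take a general disc through the center of $B$. After a finite base change to a disc $\Delta$, the $e$ sheets give bimeromorphic maps $f\colon\cY_\Delta\dashrightarrow\cY'_\Delta$ which are marked isomorphisms over $\Delta\smallsetminus0$. It suffices to show that each $f$ is an isomorphism. Indeed, $I$ is Hausdorff and locally biholomorphic to $B$, so the resulting $e$ sections are distinct at $0$, and they extend to $e$ disjoint sections which exhaust $I$ near the center.

Let $\alpha\colon W\to\cY_\Delta$ and $\alpha'\colon W\to\cY'_\Delta$ be a common resolution. If $Y$ has no curves, then $\alpha$ contracts the fibers of $\alpha'$, so $f^{-1}$ is a morphism. It induces an isomorphism on $H^2$, so it contracts no curve of the K\"ahler variety $Y'$. Hence it is an isomorphism.

Now let $\kappa$ be a common K\"ahler class. Let $\Omega,\Omega'$ generate the relative canonical bundles, and let $s$ be the coordinate on $\Delta$. Since $Y$ has canonical singularities and the family is locally trivial, the only pole of $\alpha^*(\Omega\wedge ds/s)$ is the strict transform of $Y$. The same holds for $Y'$. The ratio of the two forms is a meromorphic function of $s$, and by symmetry we may assume that it is holomorphic. Therefore the two strict transforms coincide, and $\alpha,\alpha'$ have the same exceptional divisors.

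Since $H^1(Y;\R)=0$ and $f$ respects the markings, the class $\alpha^*\kappa-\alpha'^*\kappa$ vanishes over $\Delta\smallsetminus0$. So it is the class of a real divisor $E$ supported in the central fiber. Subtracting a multiple of that fiber, we make $E$ exceptional. Now $-E$ is $\alpha$-nef and $E$ is $\alpha'$-nef, so $E=0$ by the negativity lemma. Thus $\alpha$ and $\alpha'$ contract the same curves, and $f$ is an isomorphism.
\end{proof}

\begin{lemma}\label{polarized}
Let $z\in\Lambda$ and $q(z)>0$. The set $V_z$ of periods of the varieties $Y\in\fM$ on which $z$ or $-z$ is ample is the complement of a closed analytic subset of $\Per\cap z^\perp$.
\end{lemma}

\begin{proof}
The set $V_z$ is open in $\Per\cap z^\perp$, and it is invariant under the stabilizer $\Gamma_z\subset\Gamma$ of $z$. By Lemma~\ref{strata}, the quotient $\Gamma_z\backslash V_z$ is the union of the images of the period maps of finitely many algebraic families. These maps are algebraic \cite{Bo2}, so their images are constructible.
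\end{proof}

We also need a fact about orbits. The use of ergodic theory on period domains goes back to Verbitsky \cite{V}.

\begin{lemma}\label{hypersurface}
Let $L$ have signature $(3,j)$ with $j\ge1$. A nonempty open set $U\subset\Per_L$ which is invariant under a finite index subgroup $\Gamma'\subset O(L)$ meets every locally closed complex hypersurface $A\subset\Per_L$.
\end{lemma}

\begin{proof}
We may assume that $\Gamma'$ lies in the simple Lie group $\mathcal G=SO^0(3,j)$. Fix non-orthogonal isotropic lines $\xi_0,\eta_0$. Let $a_t\in\mathcal G$ act on them by $e^t$ and $e^{-t}$, and trivially on their orthogonal complement. By \cite{Moo}, for almost all $g$ the half-orbit $\{\Gamma'ga_t\}_{t\ge0}$ is dense in $\Gamma'\backslash\mathcal G$. This property depends only on the line $g\xi_0$, because $a_{-t}ua_t$ converges as $t\to+\infty$ whenever $u\xi_0=\xi_0$. So it holds for a dense set $\Xi$ of isotropic lines.

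Let $P\in\Per_L$ be orthogonal to some $\xi\in\Xi$. Choose $g$ with $g\xi_0=\xi$ and $g\eta_0\perp P$. The elements $ga_tg^{-1}$ fix $P$, and their products with $\Gamma'$ are dense in $\mathcal G$. Hence $\Gamma'P$ is dense in $\Per_L$, and $P\in U$.

Finally, let $P_0$ be a smooth point of $A$. The space $P_0^\perp\cap L_\R$ contains at least two isotropic lines $\xi$, and the corresponding hypersurfaces $\xi^\perp$ have different tangent spaces at $P_0$. So one of them is transversal to $A$. Then $\xi'^\perp$ meets $A$ for all nearby lines $\xi'$, and we can take $\xi'\in\Xi$.
\end{proof}

\begin{proposition}\label{rotation}
Consider a Klein action of type \textup{(II)} or \textup{(III)} on $X\in\cD$ such that $M$ is positive definite. It is equivariantly deformation equivalent to an action for which $M$ contains an ample class of bounded square.
\end{proposition}

\begin{proof}
An arithmetic group has finitely many conjugacy classes of finite subgroups \cite{Bo1}. So we can choose a marking with $X\in\fM$ for which the pair $\rho(H)\subset\rho(G)$ belongs to a fixed finite list. It suffices to find a bound in terms of this pair.

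The group $G$ acts on marked varieties: $gY$ is $Y$ if $g\in H$ and $\bar Y$ otherwise, with the marking composed with $\varepsilon(g)\rho(g)$. This action fixes $X$, so it preserves $\fM$. A Klein action on $Y$ inducing $\rho$ is a system of marked isomorphisms $gY\to Y$ satisfying the group law.

Let $\fN\subset\fM$ be the set of $H$-fixed points with period in $\Per_L$, and let $U\subset\Per_L$ be its image. The set $\fN$ is $G$-invariant. The set $U$ is nonempty and is invariant under the elements of $\Gamma$ acting trivially on $L^\perp$; these form a finite index subgroup of $O(L)$. For any $Y\in\fM$ with period in $\Per_L$ and universal deformation $(Y_t)_{t\in B}$, put
\[
A_Y=\{t\in B\cap\Per_L\mid Y_t\notin\fN\}.
\]
By Lemma~\ref{separation}(1), this is a closed analytic subset of $B\cap\Per_L$. It contains $(B\cap\Per_L)\smallsetminus U$. In particular, $U$ is open.

Call $P\in\Per_L$ \emph{simple} if $P^\perp\cap L$ is zero or is generated by a vector of positive square. Let $Y\in\fN$ have a simple period $P$. By averaging, $Y$ has a K\"ahler class in $L_\R$. If $P^\perp\cap L=0$, then $\NS(Y)\perp L$ and $Y$ has no curves. By Lemma~\ref{separation}(2), $Y$ is the only point of $\fM$ over $P$. Consequently,
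\begin{equation}\label{star}
\text{no set $A_{Y'}$ contains a point $P\in U$ with $P^\perp\cap L=0$.}\tag{$*$}
\end{equation}
If $P^\perp\cap L=\Z l$, then $Y$ is projective and one of $\pm l$ is ample, the sign being determined by the orientation. By the same lemma, $Y$ is the only point of $\fN$ over $P$.

It follows that \emph{every path of simple $G$-fixed points of $U$ starting at the period of $X$ is realized by equivariant deformations}. Indeed, by uniqueness the path lifts to a continuous path $Y_s$ in $\fN$, and $gY_s=Y_s$ for all $g$. By Lemma~\ref{separation}(2), the marked isomorphisms $gY_s\to Y_s$ form coverings of the interval. So the action on $X$ continues along the path, and the group law persists by continuity. Locally, this is the deformation of Corollary~\ref{equivariant}.

It remains to find a suitable path. Let $(3,j)$ be the signature of $L$.

\emph{The case $j=0$.} Here $\Per_L$ is a conic, and all its points are simple. By Lemma~\ref{onto}, each point is the center of a disc $B\cap\Per_L$ as above. If this disc meets $U$, then $A_Y$ is discrete by \eqref{star}. Since the conic is connected and compact, the set $\Per_L\smallsetminus U$ is finite. The $G$-fixed points form the whole conic or a circle, so $U^G$ has finitely many components. In each component choose, once and for all, a period orthogonal to a nonzero vector of $M$. We can move $X$ to one of these periods, and there the chosen vector is ample up to sign.

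\emph{The case $j\ge1$.} Here the action has type (II) and $M$ has rank two. Call a subset of $\Per_L$ \emph{negligible} if it is covered by countably many locally closed analytic sets of codimension $\ge2$ and by the hyperplanes $z^\perp$ with $0\ne z\in L$, $q(z)\le0$. The non-simple points form a negligible set. We claim that $\Per_L\smallsetminus U$ is negligible too.

By Lemma~\ref{onto}, this complement is covered by countably many sets $A_Y$. By Lemma~\ref{hypersurface}, a component of $A_Y$ of codimension $\le1$ has a nonempty open part in $U$. By \eqref{star} and the Baire theorem, it therefore lies in a hyperplane $z^\perp$ with $0\ne z\in L$.

Suppose that $q(z)>0$, and let $Q$ be a connected component of $\Per_L\cap z^\perp$. By Lemma~\ref{hypersurface}, $Q$ meets $U$, and the simple points of $Q\cap U$ belong to $V_z$. By Lemma~\ref{polarized}, the set $Q\smallsetminus V_z$ is thus a proper analytic subset of $Q$. Moreover, $Q\cap V_z\subset U$ by Lemma~\ref{separation}(2), since $z$ is $H$-invariant. This proves the claim.

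The $G$-fixed locus is the product of the hyperbolic $j$-space of vectors $\omega_+$ and the unit circle of vectors $\omega_-\in M_\R$. It is totally real, of dimension $j+1$. An analytic set of codimension $\ge2$ meets it in dimension $\le j-1$. A vector $0\ne z\in L$ with $q(z)\le0$ has a nonzero projection $z_+$ to $L_+\otimes\R$, and the fixed periods orthogonal to $z$ satisfy $(\omega_+,z_+)=0$. Hence, for almost every $\omega_+$, the whole circle consists of simple points of $U$.

Use Corollary~\ref{equivariant} to make $\omega_+$ such a vector. Then rotate $\omega_-$ until it is orthogonal to a shortest nonzero vector of $M$. Up to sign, this vector is then ample.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{reducible}}

\begin{proof}[Proof of Theorem~\ref{main}]
Since $O(\Lambda)$ has finitely many conjugacy classes of finite subgroups \cite{Bo1}, there are finitely many possible lattices $M$. In each of them fix a vector $l_0$ with $q(l_0)>0$. By Corollary~\ref{bounded}, it suffices to deform a given action so that $M$ contains an ample class of bounded square.

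For type (I), no deformation is needed: apply Corollary~\ref{chambers} to $K=M$.

Let the action have type (II) or (III), and suppose that $M$ is indefinite. Let $P$ be the period of $X$, and apply Lemma~\ref{density} to the subspace $P\cap M_\R$. By Corollary~\ref{equivariant}, after a small equivariant deformation the space $\NS(X)_\Q\cap M_\Q$ is spanned by a vector $l\in M$ with $q(l)=q(l_0)$. Then $X$ is projective by Theorem~\ref{local}. Since $M$ contains an ample class, one of $\pm l$ is ample.

Finally, suppose that $M$ is positive definite. If $b\ge5$, apply Proposition~\ref{rotation}. Otherwise $X$ is smooth, and we use the twistor family as in \cite{DIK2}. Take a K\"ahler class $\kappa\in M_\R$. By uniqueness, its Ricci flat metric is $G$-invariant. The parallel complex structures $I_u$ are indexed by the unit vectors $u\in P\oplus\R\kappa$, the vector $u$ being a K\"ahler class for $I_u$. One has $g_*I_u=\varepsilon(g)I_{\rho(g)u}$. So the twistor family is an equivariant deformation, and the fixed locus in its base is the unit circle or the unit sphere of $M_\R$. This locus is connected and contains a positive multiple of $l_0$. At that point $l_0$ is ample.
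\end{proof}

For Theorem~\ref{reducible} we use the decomposition theorem in the following form.

\begin{theorem}[see \cite{Be1} and {\cite[\S3]{Be2}}]\label{BB}
A compact K\"ahler manifold $X$ with vanishing real first Chern class has a finite \'etale Galois covering $X'=T\times Y_1\times\dots\times Y_k$, where $T$ is a torus and each $Y_i$ is either hyperk\"ahler or a simply connected irreducible Calabi--Yau manifold of dimension $\ge3$. The covering is unique if one requires that no nontrivial deck transformation be the product of a translation of $T$ and the identity of $\prod Y_i$. Every isomorphism of two such products is a product of isomorphisms of the factors, up to a permutation of the $Y_i$. \qed
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{reducible}]
Let $X'\to X$ be this unique covering, and let $F$ be its deck group. By the K\"unneth formula, $H^1(X';\mathcal T_{X'})$ is the direct sum of the corresponding spaces of the factors. The factors are unobstructed, so every small deformation of $X'$ is a product of deformations of the factors. The requirement in Theorem~\ref{BB} is stable under deformation. Hence $F$, $\dim T$, and the deformation classes of the $Y_i$ are locally constant in families, and so depend only on $\cD$.

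By uniqueness, a Klein action of $G$ on $X$ lifts to an action on $X'$ of an extension of $G$ by $F$. There are finitely many such extensions. In an equivariant deformation of $X'$ the group $F$ keeps acting freely, so the deformation descends to $X$. Thus we may assume that $X=X'$.

The action is then the product of an action on $T$ and of actions on the products of the $Y_i$ over the orbits of $G$ in $\{1,\dots,k\}$. Each of the latter is determined by the action of a stabilizer $G_i\subset G$ on one factor $Y_i$. Namely, it is the induced action on a product of copies of $Y_i$ and $\bar Y_i$ indexed by $G/G_i$. Applying this construction to the total space and to the base turns a $G_i$-equivariant deformation of $Y_i$ into a $G$-equivariant deformation of the product, with the same fixed locus in the base. So it suffices to treat a single factor. A finite group has finitely many quotients, so we may assume that the action is faithful.

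For a hyperk\"ahler factor, use Theorem~\ref{main}. For a Calabi--Yau factor with $b_2=1$, the ample generator of $H^2$ is invariant and has fixed degree. The proof of Corollary~\ref{bounded} applies, with the open set of smooth fibers of the Hilbert scheme in place of Lemma~\ref{strata}.

On a torus $\R^{2m}/\Z^{2m}$ the action is affine. Up to conjugation it is determined by an integral representation of $G$ and a class in the finite group
\[
H^1(G;\R^{2m}/\Z^{2m})=H^2(G;\Z^{2m}).
\]
By the Jordan--Zassenhaus theorem, there are finitely many possibilities. Fix one of them, and fix $\varepsilon$. The tautological family of tori over the manifold of linear complex structures $J$ on $\R^{2m}$ is an equivariant deformation, with $g$ acting on the base by $J\mapsto\varepsilon(g)gJg^{-1}$. The fixed locus in the base is a real algebraic set, so it has finitely many components.
\end{proof}

\begin{thebibliography}{EFGMS}

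\bibitem[AV1]{AV1} E. Amerik, M. Verbitsky, \emph{Rational curves on hyperk\"ahler manifolds}, IMRN (2015).

\bibitem[AV2]{AV2} E. Amerik, M. Verbitsky, \emph{Collections of parabolic orbits in homogeneous spaces, homogeneous dynamics and hyperk\"ahler geometry}, IMRN (2020).

\bibitem[AV3]{AV3} E. Amerik, M. Verbitsky, \emph{Contraction centers in families of hyperk\"ahler manifolds}, Selecta Math. \textbf{27} (2021).

\bibitem[AnV]{AnV} S. Anan$'$in, M. Verbitsky, \emph{Any component of moduli of polarized hyperk\"ahler manifolds is dense in its deformation space}, J. Math. Pures Appl. \textbf{101} (2014).

\bibitem[AMRT]{AMRT} A. Ash, D. Mumford, M. Rapoport, Y.-S. Tai, \emph{Smooth Compactifications of Locally Symmetric Varieties}, 2nd ed., Cambridge Univ. Press, 2010.

\bibitem[BGL]{BGL} B. Bakker, H. Guenancia, C. Lehn, \emph{Algebraic approximation and the decomposition theorem for K\"ahler Calabi--Yau varieties}, Invent. Math. \textbf{228} (2022).

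\bibitem[BL]{BL} B. Bakker, C. Lehn, \emph{The global moduli theory of symplectic varieties}, J. reine angew. Math. \textbf{790} (2022).

\bibitem[Be1]{Be1} A. Beauville, \emph{Vari\'et\'es k\"ahl\'eriennes dont la premi\`ere classe de Chern est nulle}, J. Diff. Geom. \textbf{18} (1983).

\bibitem[Be2]{Be2} A. Beauville, \emph{Some remarks on K\"ahler manifolds with $c_1=0$}, Progr. Math. \textbf{39}, Birkh\"auser, 1983.

\bibitem[Bi]{Bi} C. Birkar, \emph{Singularities of linear systems and boundedness of Fano varieties}, Ann. of Math. \textbf{193} (2021).

\bibitem[BCHM]{BCHM} C. Birkar, P. Cascini, C. Hacon, J. McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. \textbf{23} (2010).

\bibitem[Bo1]{Bo1} A. Borel, \emph{Arithmetic properties of linear algebraic groups}, Proc. ICM Stockholm, 1962.

\bibitem[Bo2]{Bo2} A. Borel, \emph{Some metric properties of arithmetic quotients of symmetric spaces and an extension theorem}, J. Diff. Geom. \textbf{6} (1972).

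\bibitem[BC]{BC} S. Brandhorst, Al. Cattaneo, \emph{Prime order isometries of unimodular lattices and automorphisms of IHS manifolds}, IMRN (2023).

\bibitem[C]{C} J. W. S. Cassels, \emph{Rational Quadratic Forms}, Academic Press, 1978.

\bibitem[CF]{CF} An. Cattaneo, L. Fu, \emph{Finiteness of Klein actions and real structures on compact hyperk\"ahler manifolds}, Math. Ann. \textbf{375} (2019).

\bibitem[DIK1]{DIK1} A. Degtyarev, I. Itenberg, V. Kharlamov, \emph{Finiteness and quasi-simplicity for symmetric $K3$-surfaces}, Duke Math. J. \textbf{122} (2004).

\bibitem[DIK2]{DIK2} A. Degtyarev, I. Itenberg, V. Kharlamov, \emph{Deformation finiteness for real hyperk\"ahler manifolds}, Mosc. Math. J. \textbf{7} (2007).

\bibitem[DO]{DO} F. A. Denisi, C. Onorati, \emph{On automorphisms of symplectic varieties acting trivially on the second cohomology group}, arXiv:2611.24717.

\bibitem[EFGMS]{EFGMS} P. Engel, S. Filipazzi, F. Greer, M. Mauri, R. Svaldi, \emph{Boundedness of some fibered $K$-trivial varieties}, preprint, 2025.

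\bibitem[F]{F} A. Fujiki, \emph{Closedness of the Douady spaces of compact K\"ahler spaces}, Publ. RIMS \textbf{14} (1978).

\bibitem[H1]{H1} D. Huybrechts, \emph{Compact hyperk\"ahler manifolds: basic results}, Invent. Math. \textbf{135} (1999); erratum, \textbf{152} (2003).

\bibitem[H2]{H2} D. Huybrechts, \emph{Finiteness results for compact hyperk\"ahler manifolds}, J. reine angew. Math. \textbf{558} (2003).

\bibitem[J]{J} M. Joumaah, \emph{Non-symplectic involutions of irreducible symplectic manifolds of $K3^{[n]}$-type}, Math. Z. \textbf{283} (2016).

\bibitem[Ka]{Ka} Y. Kawamata, \emph{On the length of an extremal rational curve}, Invent. Math. \textbf{105} (1991).

\bibitem[Ko]{Ko} J. Koll\'ar, \emph{Effective base point freeness}, Math. Ann. \textbf{296} (1993).

\bibitem[KM]{KM} J. Koll\'ar, S. Mori, \emph{Classification of three-dimensional flips}, J. Amer. Math. Soc. \textbf{5} (1992).

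\bibitem[LMP]{LMP} C. Lehn, G. Mongardi, G. Pacienza, \emph{The Morrison--Kawamata cone conjecture for singular symplectic varieties}, Selecta Math. \textbf{30} (2024).

\bibitem[Ma]{Ma} E. Markman, \emph{A survey of Torelli and monodromy results for holomorphic-symplectic varieties}, Springer Proc. Math. \textbf{8}, 2011.

\bibitem[MY]{MY} E. Markman, K. Yoshioka, \emph{A proof of the Kawamata--Morrison cone conjecture for holomorphic symplectic varieties of $K3^{[n]}$ or generalized Kummer deformation type}, IMRN (2015).

\bibitem[Mon]{Mon} G. Mongardi, \emph{A note on the K\"ahler and Mori cones of hyperk\"ahler manifolds}, Asian J. Math. \textbf{19} (2015).

\bibitem[Moo]{Moo} C. C. Moore, \emph{Ergodicity of flows on homogeneous spaces}, Amer. J. Math. \textbf{88} (1966).

\bibitem[Mos]{Mos} G. D. Mostow, \emph{Strong Rigidity of Locally Symmetric Spaces}, Ann. of Math. Studies \textbf{78}, 1973.

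\bibitem[N]{N} Y. Namikawa, \emph{On deformations of $\Q$-factorial symplectic varieties}, J. reine angew. Math. \textbf{599} (2006).

\bibitem[O]{O} OpenAI, \emph{The strong hyperk\"ahler SYZ conjecture}, preprint, 2026, github.com/openai/math.

\bibitem[V]{V} M. Verbitsky, \emph{Ergodic complex structures on hyperk\"ahler manifolds}, Acta Math. \textbf{215} (2015).

\end{thebibliography}

\end{document}
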